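# Longest Inter-visit Time of Recurrent Random Walks: Sharp Tails and the Role of Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longest time $M_n$ that a random walk waits for a new site, while visiting its first $n$ sites, decides whether a forager starves. For recurrent walks with $\mu=d_{\rm f}/d_{\rm w}<1$, a heuristic theory predicts universal tails for $x=M_n/n^{1/\mu}$, with exponential decay at large $x$. We prove both tails, up to constants in the exponent, on regular fractals and for Lévy flights, and we find the exact large-$x$ rate for Lévy flights. We then prove that the prediction fails in disordered media. On the critical percolation cluster of the Bethe lattice, and on random trees realizing every $\mu\in(1/2,1)$, the tail is $\exp[-(K+o(1))x^{\mu/(3\mu-1)}]$ with an explicit constant $K$. The same constant appears in a law of the iterated logarithm for a single trajectory in a single sample.

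---

The exploration of a medium by a random walk (RW) is encoded in its inter-visit times $\tau_k$, which separate the discoveries of the $k$th and $(k+1)$st distinct sites. Their maximum $M_n=\max(\tau_0,\dots,\tau_{n-1})$, with $\tau_0=0$, governs the starving RW [1]. This forager eats at each new site and dies after $\mathcal S$ steps without food.

Régnier, Dolgushev and Bénichou [2] proposed that the statistics of $M_n$ depend on the ratio $\mu=d_{\rm f}/d_{\rm w}$ of the fractal and walk dimensions. For $\mu<1$, they predicted that $M_n/n^{1/\mu}$ has a limiting distribution function $\Xi$ with

$$-\ln\Xi(x)\propto x^{-\mu}\quad(x\ll1),\qquad 1-\Xi(x)\propto e^{-Ax}/x\quad(x\gg1).\tag{1}$$

The prediction covers Lévy flights, fractals and critical percolation clusters alike (see also the review [3]). It treats the $\tau_k$ as independent and uses a scaling form for their law [4]. The nearest-neighbor chain is exactly solvable [1], and the exponent $1/2$ for the longest wait of the planar walk ($\mu=1$) is a theorem [5]. Beyond the chain, we know of no proof of either tail in Eq. (1).

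In this Letter, we prove the exponential orders in Eq. (1) for ordered media. We show that disorder changes the large-$x$ tail, and we determine the new tail with its constant. Complete proofs are in the Supplementary Material (SM). We write $u\asymp v$ when $u/v$ is bounded above and below.

***Ordered media.—*** Consider a reversible RW whose invariant measure is bounded above and below. The sites carry an integer-valued distance $d$, with closed balls $B(y,r)$, and a geodesic ray issues from the starting site $o$. With $\mathcal R$ the effective resistance and $d_{\rm w}>d_{\rm f}$, we assume that for all sites and all $r\ge1$

$$|B(y,r)|\asymp r^{d_{\rm f}},\quad \mathcal R(y,y')\le C\,d(y,y')^{d_{\rm w}-d_{\rm f}},\quad \mathcal R(y,B(y,r)^c)\ge c\,r^{d_{\rm w}-d_{\rm f}}.\tag{2}$$

These conditions hold on bounded-degree graphs with sub-Gaussian heat kernel bounds and $d_{\rm w}>d_{\rm f}$ [6], such as the Sierpinski gasket. They also hold for Lévy flights on $\mathbb Z$ of index $1<\alpha<2$.

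**Theorem 1.** *Under Eq. (2), there are constants $c,C>0$ such that, for all $n,T\ge C$,*

$$c\,e^{-CT/n^{1/\mu}}\le\mathbb P(M_n>T)\le C e^{-cT/n^{1/\mu}},\tag{3}$$

$$c\,e^{-Cn/T^{\mu}}\le\mathbb P(M_n\le T)\le C e^{-cn/T^{\mu}}.\tag{4}$$

In particular, the mean and standard deviation of $M_n$ are both $\asymp n^{1/\mu}$. For Lévy flights we also identify the constant $A$ of Eq. (1).

**Theorem 2.** *Let the jump law $p(j)$ on $\mathbb Z$ be symmetric, non-increasing for $j\ge1$, and asymptotically proportional to $|j|^{-1-\alpha}$, with $1<\alpha<2$. Define $c_\alpha$ by $1-\hat p(t)\sim c_\alpha|t|^\alpha$. As $n\to\infty$ and $x\to\infty$,*

$$-\ln\mathbb P(M_n>xn^\alpha)\sim c_\alpha\lambda_\alpha\,x,\tag{5}$$

*where $\lambda_\alpha$ is the lowest Dirichlet eigenvalue of $(-\partial^2)^{\alpha/2}$ on the unit interval.*

***Disordered media.—*** We now take the nearest-neighbor RW on a random tree. The tree has a backbone $v_0=o,v_1,\dots$, and each $v_i$ is the root of a finite dead end $\mathcal D_i$ with $b_i$ sites. The dead ends are i.i.d., and

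$$\phi(\theta)\equiv-\ln\mathbb E\,e^{-\theta b}\sim\kappa\,\theta^{\nu}\qquad(\theta\to0).\tag{6}$$

A stretch of $r$ backbone sites carries about $r^{1/\nu}$ sites and is crossed in about $r^{1+1/\nu}$ steps, so $\mu=1/(1+\nu)$. We treat two models.

- **(P)** The incipient infinite cluster of bond percolation on the Bethe lattice in which each site has $q\ge2$ children [7,8]. Here $\nu=1/2$, $\mu=2/3$ and $\kappa=\sqrt{2(q-1)/q}$.
- **(B)** The dead end $\mathcal D_i$ consists of the first $b_i$ sites, in breadth-first order, of a binary tree, with $\mathbb P(b>u)\sim\kappa u^{-\nu}/\Gamma(1-\nu)$ and $0<\nu<1$. This geometric version of the one-dimensional trap model [9] realizes every $\mu\in(1/2,1)$.

The probability $\mathbb P$ now includes the average over the tree. Set

$$\beta=\frac1{2-\nu}=\frac{\mu}{3\mu-1},\qquad I=\int_0^1(1-u^2)^{\nu/2}du,$$

$$K=\Big(1-\frac\nu2\Big)\Big[2^{1-\nu}(1+\nu)^{1+\nu}\kappa I^2\Big]^{\beta}.\tag{7}$$

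**Theorem 3.** *In models (P) and (B), $\langle M_n\rangle\asymp n^{1/\mu}$. If $x=T/n^{1/\mu}\to\infty$ and $T/n^3\to0$, then*

$$-\ln\mathbb P(M_n>T)\sim K\,x^{\beta}.\tag{8}$$

*Moreover, for almost every tree and almost every trajectory,*

$$\limsup_{n\to\infty}\frac{M_n}{n^{1/\mu}(\ln\ln n)^{1/\beta}}=K^{-1/\beta}.\tag{9}$$

For percolation, $I=\varpi/3$, where $\varpi=\Gamma(1/4)^2/\sqrt{8\pi}$ is the lemniscate constant. Equation (8) becomes

$$-\ln\mathbb P(M_n>T)\sim\Big[\frac{9(q-1)\varpi^4}{128\,q}\Big]^{1/3}\,\frac{T^{2/3}}{n},\qquad n^{3/2}\ll T\ll n^3.\tag{10}$$

Several points follow.

(i) Since $x$ may diverge arbitrarily slowly, every subsequential limit law of $M_n/n^{1/\mu}$ has the tail (8). As $\beta<1$, this contradicts Eq. (1).

(ii) The effect is visible in a single sample. In ordered media, Eq. (3) and the Borel–Cantelli lemma give $M_n=O(n^{1/\mu}\ln\ln n)$ almost surely, whereas Eq. (9) has the larger power $1/\beta=3-1/\mu$.

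(iii) The failure does not come from the independence hypothesis. By a union bound, the exponential scaling form of $\tau_k$ in Ref. [4] would alone force an exponential tail for $M_n$. That form therefore fails on these trees too.

The mechanism is an optimal fluctuation of the kind familiar from trapping problems [10]. Heuristically, a chain of $k$ blobs with $n$ sites in total has probability $e^{-ck}$, and it holds the walker $k^{2-1/\mu}$ times longer than a typical region of that size. Minimizing $k+x/k^{2-1/\mu}$ gives $x^\beta$. Such thin regions also produce the known iterated-logarithm fluctuations of the heat kernel in model (P) [8].

To prove Eq. (8), we show that every slow region contains a path whose side branches are atypically light. A single inequality, valid for all shapes, then bounds the sum of the cost of the path and the cost of remaining trapped. For the matching bound, we build the optimal trap and show that the walker can empty it at negligible cost.

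***Starving random walks.—*** The number $N_{\mathcal S}$ of food units eaten obeys $\mathbb P(N_{\mathcal S}\ge n)=\mathbb P(M_n<\mathcal S)$. In ordered media, Theorem 1 shows that its mean and standard deviation are $\asymp\mathcal S^\mu$. The same proof shows that the mean lifetime is $\asymp\mathcal S$. This confirms the corresponding scalings of Ref. [2].

The risk of early starvation, however, depends on the medium. For $\mathcal S^{1/3}\ll n\ll\mathcal S^\mu$,

$$-\ln\mathbb P(N_{\mathcal S}<n)\ \begin{cases}\asymp(\mathcal S^\mu/n)^{1/\mu}&\text{in ordered media,}\\[2pt] \sim K(\mathcal S^\mu/n)^{1/(3\mu-1)}&\text{in models (P) and (B).}\end{cases}\tag{11}$$

Early starvation is thus much more likely in the presence of disorder, although the typical scales are the same.

In summary, the recurrent class contains at least two distinct laws for long waits. We have not proved that $M_n/n^{1/\mu}$ converges in law, nor determined algebraic prefactors or the small-$x$ tail on random trees. For planar critical percolation ($\mu\approx0.659$), the blob argument suggests $\beta\approx0.67$. This remains a conjecture.

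---

# SUPPLEMENTARY MATERIAL

## I. Time spent in a visited set

Let $\pi\le z$ be the reversible measure, equal to the degree on a tree. Let $\Theta_n$ be the time at which the $n$th distinct site is found. For a finite set $\Omega$, define

$$\mathcal E(f)=\frac12\sum_{u,v}\pi(u)p(u,v)[f(u)-f(v)]^2,\qquad\lambda(\Omega)=\min_{f=0\text{ off }\Omega}\frac{\mathcal E(f)}{\sum\pi f^2}.$$

The walk killed outside $\Omega$ has spectral radius $1-\lambda(\Omega)$, with a non-negative eigenfunction. We call a maximizer of this eigenfunction a *peak* of $\Omega$. We use two standard facts [11].

- From a peak, the walk stays in $\Omega$ for $T$ steps with probability at least $(1-\lambda(\Omega))^T$.
- The mean number of visits to $w$ before leaving $\Omega$ is at most $\pi(w)\mathcal R(w,\Omega^c)$.

**Lemma 1.** *Let $\zeta$ be the exit time of a set $V\ni o$. Suppose that every $\Omega\subset V$ with $|\Omega|\le n$ satisfies $\lambda(\Omega)\ge\lambda_*$ and $\max_{w\in\Omega}\mathcal R(w,\Omega^c)\le\varrho$. For integers $1\le s\le T/2$,*

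$$P(M_n>T,\ \Theta_n<\zeta)\le\frac{E[\Theta_n\wedge\zeta]}{s}\,\frac{zn\varrho}{s}\,e^{-\lambda_*(T-2s)}.$$

*Proof.* Let $u_t(v)$ be the probability of staying in $\Omega$ for $t$ steps from $v$, and let $G$ be the killed Green function. Since $u_t$ decreases with $t$,

$$s\,u_{T-s}(v)\le\sum_wG(v,w)u_{T-2s}(w)\le\varrho\sum_w\pi(w)u_{T-2s}(w)\le\varrho zn\,e^{-\lambda_*(T-2s)}.$$

Before $\Theta_n\wedge\zeta$, there are at most $(\Theta_n\wedge\zeta)/s$ times at which the current wait has lasted exactly $s$ steps. After one of these stopping times, the walk must stay in its current visited set for $T-s$ more steps. The strong Markov property gives the bound. ∎

## II. Ordered media

### A. Covering a ball

We control covering with the Gaussian free field, an idea due to Ref. [12].

**Lemma 2.** *Under Eq. (2), there is an integer $\Lambda$ with the following property. For all $y$, $r\ge1$ and $y'\in B(y,r)$, with probability at least $1/4$, the walk from $y$ visits all of $B(y,r)$ and then $y'$, within $\Lambda r^{d_{\rm w}}$ steps and without leaving $B(y,\Lambda r)$.*

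*Proof.* Use exponential holding times of mean one, and let the local time be the occupation time divided by $\pi$. Stop when the local time at $y$ reaches $t$, and call the resulting field $\mathcal L$. Let $\xi$ be an independent centered Gaussian field with $\xi_y=0$ and $E(\xi_u-\xi_v)^2=\mathcal R(u,v)$.

The second Ray–Knight theorem [13] states that $\mathcal L+\xi^2/2$ has the law of $(\xi+\sqrt{2t})^2/2$. Comparing both fields with $t/4$ gives

$$P\big(B(y,r)\text{ is not covered}\big)\le2P\Big(\max_{B(y,r)}|\xi|\ge\sqrt{t/2}\Big).$$

The ball is covered by $C\epsilon^{-d_{\rm f}}$ balls of radius $\epsilon r$. Dudley's entropy bound therefore gives $E\max|\xi|\le Cr^{(d_{\rm w}-d_{\rm f})/2}$. So the probability above is at most $1/6$ for $t=C_1r^{d_{\rm w}-d_{\rm f}}$ with $C_1$ large.

The mean number of excursions from $y$ that leave $B'=B(y,\Lambda'r)$ is $t/\mathcal R(y,B'^c)$, which is at most $1/6$ for large $\Lambda'$. The mean number of steps made from $B'$ is $t\pi(B')\le Cr^{d_{\rm w}}$. By Markov's inequality, with probability at least $1/2$ the walk covers the ball and returns to $y$, inside $B'$ and within $6Cr^{d_{\rm w}}$ steps. A second such run visits $y'$. ∎

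Let $F$ be the equilibrium potential equal to $1$ at $y$ and to $0$ off $B(y,r)$. Then $\mathcal E(F)\le Cr^{d_{\rm f}-d_{\rm w}}$. Since $|1-F(u)|^2\le\mathcal R(y,u)\mathcal E(F)$, we have $F\ge1/2$ on $B(y,cr)$. Hence $\lambda(B(y,r))\le Cr^{-d_{\rm w}}$.

Taking $y'$ to be a peak in Lemma 2, we obtain the following for large $r$.

**(∗)** *With probability at least $\frac14e^{-CT/r^{d_{\rm w}}}$, the walk from $y$ makes $T$ consecutive steps on visited sites, within $\Lambda r^{d_{\rm w}}+T$ steps and without leaving $B(y,\Lambda r)$.*

### B. Proof of Theorem 1

*Upper bound in Eq. (3).* Choose $r\asymp n^{1/d_{\rm f}}$ such that every ball of radius $r$ has at least $n$ sites. By Lemma 2, each block of $\Lambda r^{d_{\rm w}}$ steps visits $n$ distinct sites with conditional probability at least $1/4$. Hence $\mathbb P(\Theta_n>T)\le Ce^{-cT/n^{1/\mu}}$, and $M_n\le\Theta_n$.

*Lower bound in Eq. (3).* Apply (∗) at $o$, with $r\asymp n^{1/d_{\rm f}}$ chosen so that $|B(o,\Lambda r)|<n$.

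*Upper bound in Eq. (4).* Take $r=T^{1/d_{\rm w}}$ and $m=\max_y|B(y,\Lambda r)|\asymp T^\mu$. Applying (∗) at time $\Theta_k$ gives

$$\mathbb P(M_{k+m}\le T)\le(1-c)\,\mathbb P(M_k\le T),$$

and we iterate. With $T=\mathcal S$, (∗) also shows that a living forager dies within the next $(\Lambda+1)\mathcal S$ steps with probability at least $c$. Its mean lifetime is thus $\asymp\mathcal S$.

*Lower bound in Eq. (4).* Let $y_0=o,y_1,\dots$ be the ray, and let $r$ be the largest integer with $\Lambda(\Lambda+1)r^{d_{\rm w}}\le T$. In stage $j\ge0$, require the event of Lemma 2 with $y=y_{jr}$ and $y'=y_{(j+1)r}$.

The site $y_{(j+\Lambda)r}$ is unvisited when stage $j$ starts, and it is reached within $\Lambda$ stages. Every $\Lambda$ consecutive stages therefore contain a discovery, so no wait exceeds $T$. The covered balls $B(y_{3jr},r)$ are disjoint, so $Cn/T^\mu+1$ stages suffice to visit $n$ sites. Each stage has probability at least $1/4$. ∎

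### C. Proof of Theorem 2

Equation (2) holds with $d_{\rm f}=1$ and $d_{\rm w}=\alpha$. Indeed,

$$\mathcal R(0,j)=\frac1\pi\int_{-\pi}^{\pi}\frac{1-\cos jt}{1-\hat p(t)}\,dt\le C|j|^{\alpha-1},$$

and the tent function of width $r$ has energy $O(r^{1-\alpha})$. For an interval of $n$ sites, the theorem of Widom and Parter on Toeplitz matrices [14] gives $\lambda(\{1,\dots,n\})\sim c_\alpha\lambda_\alpha n^{-\alpha}$.

If $\Omega=\{x_1<\dots<x_k\}$ with $k\le n$, then $p(x_i-x_j)\le p(i-j)$. Comparing spectral radii gives $\lambda(\Omega)\ge\lambda(\{1,\dots,n\})$. Apply Lemma 1 with $V=\mathbb Z$, $\varrho=Cn^{\alpha-1}$ and $s=\lfloor\eta T\rfloor$. Since $E\Theta_n\le Cn^\alpha$, the prefactor is $O((\eta x)^{-2})$. Letting $\eta\to0$ gives the upper bound on the probability.

Conversely, let $\Omega\ni0$ be an interval of $\lfloor(1-\eta)n\rfloor$ sites. Apply Lemma 2 $O(1/\eta)$ times with $r=\lfloor\eta n/3\Lambda\rfloor$. With probability at least $c(\eta)>0$, the walk covers $\Omega$ and then reaches a peak, having visited fewer than $n$ sites. Thus $\mathbb P(M_n>T)\ge c(\eta)(1-\lambda(\Omega))^T$, and we let $\eta\to0$. ∎

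## III. Disordered media

### A. Dead ends and scales

Model (P) can be realized by forcing one ray open and opening every other edge independently with probability $p=1/q$. This is the backbone construction of Refs. [7,8], with the ray fixed by symmetry.

A given dead end with $b$ sites has probability $p^{-1}[p(1-p)^{q-1}]^b$. Tilting its law by $e^{-\theta b}$ therefore gives percolation with the parameter $p'\le p$ that solves

$$p'(1-p')^{q-1}=e^{-\theta}p(1-p)^{q-1},$$

and $e^{-\phi(\theta)}=p'/p$. Expanding to second order at $p$ gives Eq. (6), with $\nu=1/2$ and $\kappa^2=2(q-1)/q$.

In both models, Eq. (6) implies

$$\mathbb P(b_0+\dots+b_{m-1}>u)\le Cmu^{-\nu}.\tag{S1}$$

Under the tilted law, $b$ has mean $\phi'(\theta)\sim\nu\kappa\theta^{\nu-1}$, by concavity of $\phi$. Its second moment is $O(\theta^{\nu-2})$, because $y^2e^{-y}\le C(1-e^{-y})$.

We introduce the scales

$$W=\frac{Kx^\beta}{1-\nu/2},\qquad a=\frac{(1+\nu)W}{2n},\qquad L=\frac{W}{\kappa a^\nu},\qquad h=\lceil C_0n^\nu\rceil,$$

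with $C_0$ a large constant. Equation (7) is equivalent to

$$\frac{T}{nL}=\frac{W}{2(1+\nu)I^2}.\tag{S2}$$

The hypotheses of Eq. (8) mean that $W\to\infty$ and $a\to0$. Since $L\asymp W^{1-\nu}n^\nu$, we have $h\ll L$ and $W\ll L$, and also $\phi(a)\sim W/L$. We must prove that

$$-\ln\mathbb P(M_n>T)=(1-\nu/2+o(1))\,W.$$

Fix a small $\eta$ with $1/\eta$ an integer. It is sent to zero last, and $\delta$ denotes quantities that vanish with it. A factor is *polynomial* if it is bounded by a power of $W$, which may depend on $\eta$. A probability is *negligible* if it is $o(e^{-CW})$ for every $C$.

### B. Upper bound on the probability

Put $\varepsilon=(1-\nu)/3$. Let $\Delta$ be a multiple of $4h$ with $\Delta/h\sim W^{1+\varepsilon}$, and let $H=nW^{-\nu-2\varepsilon}$. Then

$$aH\to\infty,\qquad \Delta H/L=o(n).\tag{S3}$$

Let $V$ be the set of sites at depth at most $\Delta$. For an interior site $u$ of a self-avoiding path $\gamma$, let $\mathcal D(u)$ be the component of $u$ after the edges of $\gamma$ are deleted. Call $u$ *regular* if it is not the site of $\gamma$ closest to $o$.

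**Step 1. Reduction to polynomially many paths.**

In model (P), a *node* is a site of $V$ whose depth is a multiple of $h$ and which has a descendant $h$ generations below. The number of sites at depth $m$ has second moment $O((1+m)^2)$. A site off the backbone has a descendant $h$ generations below with probability $O(1/h)$ [11]. By Minkowski's inequality over the levels, the number of nodes has second moment $O((\Delta/h)^4)$.

A self-avoiding path first ascends and then descends. Any $4h$ consecutive steps of it contain $2h$ monotone steps, and hence a node, provided the depth stays at most $\Delta+1$.

In model (B), the nodes are the sites $v_{kh}\in V$. We discard the event that some $\mathcal D_i$ with $i\le\Delta+1$ has depth greater than $\sqrt{LW}$. Its probability is at most $C\Delta2^{-\nu\sqrt{LW}}$, which is negligible. Note that $\sqrt{LW}=o(L)$.

In both models, then, removing $o(L)$ sites from the ends of a self-avoiding path of depth at most $\Delta+1$ leaves either nothing or a path between two nodes.

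For each deterministic path $\gamma$, let $F_\gamma\ge0$ be a decreasing function of the components $\mathcal D(u)$ at its regular sites. We claim that

$$\mathbb E\sum_{\gamma\text{ between nodes}}F_\gamma\le(\text{polynomial})\times\max_\gamma\mathbb E_0F_\gamma,\tag{S4}$$

where under $\mathbb E_0$ these components are independent dead ends.

In model (B) this is immediate. In model (P), condition on $\gamma$ being open. The event that its ends are nodes is increasing, so Harris's inequality [11] decouples it from $F_\gamma$. The forced ray can only decrease $F_\gamma$. Summing over $\gamma$ produces the second moment of the number of nodes.

**Step 2. The walk stays in $V$.**

To leave $V$, the walk must first hit a node at depth $\Delta/2$. Cut the path from $o$ to such a node into $\Delta/4h$ blocks of length $2h$. Call a block *rich* if the components at its first $h$ interior sites contain at least $4n$ sites within distance $h$ of the path.

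Under $\mathbb E_0$, the blocks are independently rich with probability at least $c$.

- In model (P), this count has mean $\asymp h^2$ and second moment $O(h^4)$. The Paley–Zygmund inequality applies once $C_0$ is large.
- In model (B), one dead end with $b\ge4n$ suffices.

From the start of a rich block, each of these sites is hit before the end of the block with probability at least $1/2$, by gambler's ruin. So at least a quarter of them are hit with probability at least $1/3$.

Given the tree, the node is therefore reached by time $\Theta_n$ with probability at most $(2/3)^{\#\text{rich blocks}}$. By Eq. (S4), the probability of leaving $V$ by time $\Theta_n$ is at most a polynomial times $e^{-c\Delta/h}$, which is negligible.

**Step 3. Spectral bound.**

Let $\lambda_*$ be the minimum of $\lambda(\Omega)$ over $\Omega\subset V$ with $|\Omega|\le n$. Every site of $V$ lies within distance $\varrho=2\Delta+1$ of $v_{\Delta+1}$. Hence each discovered site is visited on average at most $z\varrho$ times before $\zeta$, and $E[\Theta_n\wedge\zeta]\le zn\varrho$. Given the tree, Lemma 1 with $s=\lfloor\eta T\rfloor$ yields

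$$P(M_n>T,\ \Theta_n<\zeta)\le(\text{polynomial})\times e^{-(1-2\eta)\lambda_*T}.\tag{S5}$$

**Step 4. The cost of a light path.**

Cut a path $\gamma$ between nodes into consecutive blocks of $h$ sites. Weights $\theta_u\in\{0,\eta a,2\eta a,\dots,a\}$ are *admissible* if they are constant on blocks and change value at most $4/\eta$ times. There are polynomially many such choices. Define

$$Q(\gamma,\theta)=\sum_{u\text{ regular}}\big[(1-\eta)\phi(\theta_u)-\theta_u\min(|\mathcal D(u)|,H)\big].$$

For $\eta a\le\theta\le a$ and large $n$, Eqs. (S1) and (S3) give

$$\mathbb E\,e^{-\theta\min(b,H)}\le e^{-\phi(\theta)}+CH^{-\nu}\le e^{-(1-\eta)\phi(\theta)}.$$

Thus $\mathbb E_0e^Q\le1$. By Eq. (S4), the quantity $Z=1+\sum_{\gamma,\theta}e^{Q(\gamma,\theta)}$ has polynomial mean.

**Step 5. Every slow set contains a light path.**

We show that if $\lambda_*T\le W$, then some admissible pair, or the empty path with $Q=0$, satisfies

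$$\lambda_*T+Q\ge(1-\nu/2-\delta)\,W.\tag{S6}$$

Let $\Omega$ attain $\lambda_*$. Let $f\ge0$ be its eigenfunction, normalized by $\max f=1$, and put $\rho=n^{-1}\sum f^2$. By Eq. (S2),

$$\mathcal E(f)\le zn\lambda_*\le C/L.$$

Assigning each edge to its endpoint farther from $o$ gives

$$\sum\pi f^2\le(2+\eta)n\rho+(1+1/\eta)\mathcal E(f).$$

Since $\mathcal E(f)=\lambda_*\sum\pi f^2$ and $\lambda_*\to0$, it follows that

$$\lambda_*T\ge(1-\delta)\frac{T\,\mathcal E(f)}{2n\rho}.\tag{S7}$$

Every site with $f>0$ has a neighbor where $f$ is strictly smaller. Hence there is a path $u_0,\dots,u_m$ along which $f_j=f(u_j)$ decreases strictly from $1$ to $0$. Give it the weights $\theta_j=a\,g_\eta(f_j)$, where

$$g_\eta(y)=\eta\lfloor(1-y^2)/\eta\rfloor\ \text{ for }y>\eta,\qquad g_\eta(y)=0\ \text{ otherwise.}$$

Trim the path as in Step 1, and set the weight to zero on every block where it is not constant. The result is admissible. These changes affect $o(L)$ sites, so they reduce $\sum\phi(\theta_j)$ by only $o(W)$.

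*The negative part of $Q$.* Call $u_j$ *exceptional* if $f$ differs from $f_j$ by more than $\eta$ somewhere in $\mathcal D(u_j)$. That component then carries energy at least $\eta^2/\varrho$. There are thus $O(\Delta/L)$ exceptional sites. By Eq. (S3), they contribute $O(aH\Delta/L)=o(W)$.

For any other site with $\theta_j>0$, we have $\mathcal D(u_j)\subset\Omega$, and $\theta_j\le a[1-f(w)^2+2\eta]$ for every $w\in\mathcal D(u_j)$. The components are disjoint, so

$$\sum_j\theta_j\min(|\mathcal D(u_j)|,H)\le an(1-\rho+2\eta)+o(W).\tag{S8}$$

*The positive part of $Q$.* Put $t=(1+\nu)\rho$. Apply the arithmetic–geometric mean inequality on each edge of the untrimmed path, and use Eq. (S2):

$$\frac{T\,\mathcal E(f)}{2n\rho}+\kappa a^\nu\sum_{j<m}g_\eta(f_j)^\nu\ \ge\ \frac{W}{I\sqrt t}\sum_{j<m}g_\eta(f_j)^{\nu/2}(f_j-f_{j+1}).\tag{S9}$$

The last sum is a Riemann sum of mesh at most $\sqrt{\mathcal E(f)}\to0$. It is therefore at least $(1-\delta)I$.

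Finally, $an(1-\rho)=W(1+\nu-t)/2$. Equations (6) and (S7)–(S9) give

$$\frac{\lambda_*T+Q}{W}\ge(1-\delta)\Big(\frac1{\sqrt t}+\frac t2\Big)-\frac{1+\nu}2-\delta.$$

Since $t^{-1/2}+t/2\ge3/2$ for all $t>0$, this proves Eq. (S6).

Consequently $e^{-(1-2\eta)\lambda_*T}\le Z\,e^{-(1-\nu/2-\delta)W}$. This also holds when $\lambda_*T>W$, because $Z\ge1$. Averaging Eq. (S5) and using Steps 2 and 4, we obtain

$$\mathbb P(M_n>T)\le e^{-(1-\nu/2-\delta)W}.\qquad∎$$

### C. Lower bound on the probability

**Step 1. Covering dead ends.**

Erasing the excursions into dead ends leaves a reflected simple walk on the backbone, independent of the dead ends. In its first $k$ excursions from $o$, let $k_i$ count the steps $v_i\to v_{i+1}$.

Then $(k_i)$ is a branching process with $k_0=k$ and geometric offspring of mean $1$ and variance $2$. One line of descent dies within $h$ generations with probability $h/(h+1)$. Kolmogorov's inequality gives

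$$P\Big(\max_{i\le\ell}|k_i-k|>k/2\Big)\le8\ell/k.\tag{S10}$$

The same branching structure underlies Aldous's study of cover times of trees [15].

**Lemma 3.** *Condition on the backbone motion. In model (P), for any sufficiently small tilt $\theta\ge0$, the probability that $\mathcal D_i$ is not covered is at most $C/(k_i+1)$. In model (B), given $b_i$, it is at most $b_ie^{-ck_i/\ln(2b_i)}$.*

*Proof.* In model (B), a site at depth $d\le\log_2b_i$ is hit before each departure along the backbone with probability at least $1/(1+2d)$. A union bound gives the claim.

In model (P), consider $k$ entries into a percolation subtree through its parent edge. We show that they fail to cover it with probability at most

$$U(k)=\min\{1,C_1/(k+1)\}.$$

We use induction on the number of generations to be covered. The bound is trivial for one generation, and also when $k+1\le C_1$.

Otherwise, the root has $J$ children, with $EJ\le1$ and $P(J\ge2)\ge c_0>0$. The number $m_j$ of entries to each child is a sum of $k$ independent geometric variables of mean one. Hence

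$$EU(m_1)\le C_1\int_0^1(2-s)^{-k}ds\le\frac{C_1}{k-1}.$$

By Markov's inequality, $P(m_1,m_2\le4k)\ge1/2$. Given the $m_j$, the subtrees fail independently. The failure probability is therefore at most

$$E\Big[\sum_{j\le J}U(m_j)-\mathbf 1_{J\ge2}\,U(m_1)U(m_2)\Big]\le\frac{C_1}{k-1}-\frac{c_0C_1^2}{32(k+1)^2}.$$

This is at most $C_1/(k+1)$ when $C_1=128/c_0$, which closes the induction.

The number of entries through each open side edge at $v_i$ dominates a binomial variable $X$ with parameters $(k_i,1/3)$. Since $E[1/(X+1)]\le3/(k_i+1)$, summing over the $q-1$ side edges proves the lemma. ∎

**Step 2. The optimal trap.**

Define $f(s)$, decreasing from $1$ to $0$ on an interval $[0,s_*]$, by

$$\int_{f(s)}^1(1-u^2)^{-\nu/2}du=2Is,$$

and set $f=0$ beyond $s_*$. With $g=1-f^2$, the change of variable $s\mapsto f$ gives

$$\int_0^{s_*}f'^2=2I^2,\qquad\int_0^{s_*}g^\nu=\frac12,\qquad\int_0^{s_*}g^{\nu-1}=\frac{1+\nu}{2\nu}.\tag{S11}$$

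The last identity uses $\int_0^1(1-u^2)^{\nu/2-1}du=(1+\nu)I/\nu$.

Let $\ell=\lceil s_*L\rceil$, $\Omega=\bigcup_{i<\ell}\mathcal D_i$ and $\Omega'=\bigcup_{i\le\ell+h}\mathcal D_i$. Let $\tilde{\mathbb P}$ be the law in which each $\mathcal D_i$ with $i\le\ell+h$ is tilted by $\theta_i=a[g(i/L)+\eta]$.

The variances of these $b_i$ sum to $O(La^{\nu-2})=O(n^2/W)$. By Chebyshev's inequality, for any bounded continuous $w$,

$$\frac1n\sum_{i\le\ell+h}w(i/L)\,b_i\ \longrightarrow\ \frac{2\nu}{1+\nu}\int_0^{s_*}w\,(g+\eta)^{\nu-1}$$

in $\tilde{\mathbb P}$-probability. We take $w=1$, $f^2$ and $g+\eta$, and use Eq. (S11). With $\tilde{\mathbb P}$-probability tending to one, the following event $\mathcal G$ holds:

$$|\Omega'|<n,\qquad\sum_{i<\ell}b_if(i/L)^2\ge\frac{(1-\delta)n}{1+\nu},$$

$$\ln\frac{d\tilde{\mathbb P}}{d\mathbb P}=\sum_i[\phi(\theta_i)-\theta_ib_i]\le\Big(\frac{1-\nu}2+\delta\Big)W.$$

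The first inequality is strict because $\eta>0$.

Now use the test function equal to $f(i/L)$ on $\mathcal D_i$. Its energy is at most $2I^2/L$. Also $\pi(\mathcal D_i)=2b_i$ for $i\ge1$, and $\pi(\mathcal D_0)=2b_0-1$. On $\mathcal G$, Eq. (S2) gives

$$\lambda(\Omega)\,T\le(1/2+\delta)\,W.\tag{S12}$$

**Step 3. Emptying the trap.**

Given the tree, let $\chi$ be the probability that the walk covers $\Omega$ and returns to $o$ without leaving $\Omega'$. Run $k=\lceil C_2\ell\rceil$ backbone excursions, with $C_2$ large.

By Eq. (S10) and the extinction probability, the event

$$\{k/2\le k_i\le2k\text{ for all }i\le\ell\}\cap\{k_{\ell+h}=0\}$$

has probability at least $\frac12e^{-2k/h}$. This equals $e^{-o(W)}$, because $L/h\asymp W^{1-\nu}$.

Given such a backbone motion, Lemma 3 shows that, with $\tilde{\mathbb P}$-probability at least $1/2$, the event $\mathcal G$ holds and $\Omega$ is covered. In model (B) we use here that $b_i<n$ on $\mathcal G$ and that $k\ge cn^\nu$. Hence $\tilde{\mathbb E}[\chi\mathbf 1_{\mathcal G}]\ge e^{-o(W)}$.

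On $\mathcal G$, let the walk first cover $\Omega$ and return to $o$, then reach a peak of $\Omega$ without leaving $\Omega'$, and then stay in $\Omega$ for $T$ steps. This has probability at least $\chi^2(1-\lambda(\Omega))^T$, and it forces $M_n>T$. By Jensen's inequality and Eq. (S12),

$$\mathbb P(M_n>T)\ge e^{-(\frac{1-\nu}2+\frac12+\delta)W}\big(\tilde{\mathbb E}[\chi\mathbf 1_{\mathcal G}]\big)^2\ge e^{-(1-\nu/2+2\delta)W}.$$

Together with Sec. III B, this proves Eq. (8). ∎

### D. The mean and the single-trajectory law

*The mean.* By Eq. (8), there are $x_0$ and $\epsilon_0>0$ such that $-\ln\mathbb P(M_n>T)\asymp x^\beta$ whenever $x\ge x_0$ and $T\le\epsilon_0n^3$. In particular, $\mathbb P(M_n>\epsilon_0n^3)\le e^{-cn}$.

The mean exit time of any set of at most $n$ sites is at most $zn^2$, from every starting point. Hence $\langle M_n^2\rangle\le Cn^6$. By the Cauchy–Schwarz inequality, values above $\epsilon_0n^3$ contribute $o(1)$ to the mean. Integrating the tail gives $\langle M_n\rangle\asymp n^{1/\mu}$.

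*Upper bound in Eq. (9).* Put $T(n)=y\,n^{1/\mu}(\ln\ln n)^{1/\beta}$. Equation (8) gives

$$\mathbb P(M_n>T(n))=(\ln n)^{-Ky^\beta+o(1)}.$$

If $Ky^\beta>1$, this is summable along $n=\lceil(1+\epsilon)^j\rceil$. The Borel–Cantelli lemma and the monotonicity of $M_n$ give the bound.

*Lower bound in Eq. (9).* Let $(1+\epsilon)Ky^\beta<1$. Put $n_j=\lceil e^{j^{1+\epsilon}}\rceil$, $m_1=0$ and $m_{j+1}=m_j+\lceil jn_j^\nu\rceil$.

The steps made inside the tree $\mathcal T_j=\bigcup_{i\ge m_j}\mathcal D_i$ form a copy of the original model. Stopped on hitting $v_{m_{j+1}}$, these copies are independent, since they involve disjoint dead ends and disjoint time intervals.

The strategy of Sec. III C uses only $\ell+h+1\le jn_j^\nu$ dead ends. So the $j$th copy has a wait longer than $T(n_j)$, before it finds $n_j$ sites, with probability at least $j^{-(1+\epsilon)Ky^\beta-o(1)}$. This series diverges, so almost surely the event occurs for infinitely many $j$.

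It remains to show that discoveries in $\mathcal U_j=\bigcup_{i<m_j}\mathcal D_i$ do not spoil this wait. Run $k=j^2m_j$ backbone excursions from $o$. Each of the following statements fails with probability $O(j^{-2})$.

- The walk does not reach $v_{j^2k}$, by gambler's ruin.
- The first $j^2k$ dead ends hold at most $(j^4k)^{1/\nu}$ sites, by Eq. (S1).
- The run takes at most $j^2k(j^4k)^{1/\nu}$ steps, because each edge is crossed $2k$ times on average.
- The run covers $\mathcal U_j$, by Eq. (S10) and Lemma 3.

Now $m_j\le Cjn_{j-1}^\nu$, and $n_j/n_{j-1}$ outgrows every power of $j$. So almost surely, for large $j$, the set $\mathcal U_j$ has $o(n_j)$ sites and is covered within $o(T(n_j))$ steps.

Therefore $M_{n_j+|\mathcal U_j|}\ge(1-o(1))T(n_j)$ infinitely often. Letting $y\uparrow K^{-1/\beta}$ completes the proof of Theorem 3. ∎
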